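\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Chemotaxis-consumption with weak or no cell diffusion]{The chemotaxis-consumption model with weak or no cell diffusion: Global classical solutions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemotaxis-consumption system on a torus of dimension at most three. The diffusivity of the cells may vanish identically, or may decay at an arbitrary rate for large densities. We prove that smooth nonnegative data of any size generate a unique global bounded classical solution, although no source term is added. First, a change of unknown shows that consumption acts on the cells as a quadratic damping. Second, a stopping-time argument uses this damping to produce times at which no cells are sheltered in small regions without signal. Third, a weighted entropy estimate and a level-set iteration show that the signal remains continuous up to any finite time. Finally, this continuity yields a bound for the density, and the signal is shown to decay exponentially.
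\end{abstract}

\maketitle

\section{Introduction}

Aerobic bacteria swim up the gradient of the oxygen that they consume. Models of this behaviour go back to Keller and Segel \cite{KS}, and they form the core of the chemotaxis-fluid system of Tuval et al.\ \cite{Tuval}. The simplest one is
\begin{equation}\label{classical}
\partial_t n=\Delta n-\chi\dv(n\nabla c),\qquad \partial_t c=\Delta c-nc,
\end{equation}
where $n$ is the cell density, $c$ is the concentration of the signal, and $\chi>0$.

For \eqref{classical} in bounded domains, Tao \cite{Tao} obtained global bounded solutions when $\chi\|c_0\|_{L^\infty}$ is small. For large data, Tao and Winkler \cite{TW} obtained classical solutions in two dimensions and eventually smooth weak solutions in three. Their basic tool is an entropy inequality of the type found in \cite{DLM,W12}. Large-data regularity in higher dimensions was proved only recently, by Shi, Wang and Yang. They treated the chemotaxis-Stokes system in $\R^3$ \cite{SWY1}, and then \eqref{classical} in bounded domains of any dimension \cite{SWY2}.

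A long series of papers asks how much cell diffusion is needed to prevent blow-up. There $\Delta n$ is replaced by $\dv(D(n)\nabla n)$, with $D(n)$ of order $n^{m-1}$ for large $n$. Boundedness was shown for $m>2-2/d$ in dimension $d\ge2$ \cite{WMZ}. In three dimensions, with a Stokes coupling, the condition was lowered to $m>7/6$ \cite{W15}, to $m>9/8$ \cite{W18} and to $m>1$ \cite{Jin}. The papers \cite{SWY1,SWY2} reach $m=1$.

There are reasons to suspect that a threshold exists. For a radial parabolic-elliptic variant with prescribed boundary signal, solutions are bounded if $m>0$ and may fail to be global if $m<0$; see \cite{W26} and the references there. Jeong and Kang \cite{JK} developed the local theory of partially and fully inviscid consumption systems, and showed that singularities form in the fully inviscid case. We know of no large-data regularity result for the fully time-dependent system in dimension two or three when $m<1$, or when the cells do not diffuse at all.

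In this paper we show that, in the absence of boundaries, there is no threshold. We consider
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t n=\dv(D(n)\nabla n)-\chi\dv(n\nabla c) &&\text{in }\T^d\times(0,\infty),\\
&\partial_t c=\Delta c-nc &&\text{in }\T^d\times(0,\infty),\\
&n|_{t=0}=n_0,\quad c|_{t=0}=c_0 &&\text{in }\T^d,
\end{aligned}
\right.
\end{equation}
where $\T^d$ is a flat torus and $d\le3$. Three features of this problem should be noted.
\begin{enumerate}
\item[1.] The choice $D\equiv0$ is allowed. The first equation is then a continuity equation, which does not smooth $n$.
\item[2.] There is no logistic source, and the chemotactic flux does not saturate.
\item[3.] The data are large. For $d=3$ the mass and the entropy are supercritical with respect to the scaling of the system.
\end{enumerate}

Our assumptions are the following.
\begin{itemize}
\item[\textbf{(H1)}] $D\in C^\infty([0,\infty))$. Either $D\equiv0$, or $D>0$ on $[0,\infty)$ and $D'(s)\le0$ for all large $s$.
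\item[\textbf{(H2)}] $n_0,c_0\in C^\infty(\T^d)$ are nonnegative, and $n_0\not\equiv0$.
\end{itemize}
Examples are $D\equiv0$, $D(n)=(1+n)^{m-1}$ with any $m\le1$, and $D(n)=e^{-n}$.

\begin{theorem}\label{main}
Let $d\le3$ and $\chi>0$, and assume (H1)--(H2). Then \eqref{sys} has a unique solution $(n,c)\in C^\infty(\T^d\times[0,\infty))^2$. It is nonnegative, and there are $C,\omega>0$ such that for all $t\ge0$:
\begin{itemize}
\item[(1)] $\|n(t)\|_{L^\infty}\le C$;
\item[(2)] $\|c(t)\|_{W^{1,\infty}}\le Ce^{-\omega t}$.
\end{itemize}
\end{theorem}

Some remarks on the theorem follow.

\begin{itemize}
\item[\textbf{(a)}] Origin of the method and what is new:
\begin{itemize}
\item[$\bullet$] The guiding idea comes from Zhang and Liu \cite{ZL}. In their stochastic chemotaxis-fluid model the dissipation is too weak for the usual estimate. They compensate with the space-time integrability supplied by a logistic term $-n^2$, which they establish first and then pass to the other equations. We use the same principle to compensate for cell diffusion. Here the damping need not be added, because it is already present. If $D\equiv0$ and $\chi=1$, then $\theta=ne^{c}$ satisfies
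\begin{equation}\label{logistic}
\partial_t\theta+\nabla c\cdot\nabla\theta=|\nabla c|^2\theta-ce^{-c}\theta^2 .
\end{equation}
This is a logistic equation along the paths of the cells. Similar changes of unknown are familiar for viscous compressible fluids \cite{VK}.
\item[$\bullet$] The terminal value of the signal (Lemma \ref{terminal}), and its use together with a localized entropy and an $\epsilon$-regularity argument, are due to Shi, Wang and Yang \cite{SWY1,SWY2}. The entropy is that of \cite{DLM,W12}, and the gradient functional in Lemma \ref{Lp} comes from \cite{W22}. The new parts are Section 3 and the iteration in Lemma \ref{continuity}. They use only an \emph{upper} bound for $D$.
\end{itemize}

\item[\textbf{(b)}] Obstacles and how they are handled:
\begin{itemize}
\item[$\bullet$] (\textbf{The growth rate}) The two terms on the right of \eqref{logistic} have the same scaling, and the data are large. We split off the depletion $h$ of the signal caused by cells above a given density. An exact identity for $e^h$ shows that the growth due to $\nabla h$ cancels at most a fraction close to $1-e^{-\|c_0\|_{L^\infty}}$ of the damping (Lemma \ref{damping}).
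\item[$\bullet$] (\textbf{Sheltered cells}) The damping vanishes where $c=0$. Without diffusion, a small region without signal may hold a very large mass that no dissipation term detects. Near a point with positive terminal value, we show that such regions lie in cylinders which cover a set of parabolic dimension close to $d-2$. The time axis has parabolic dimension $2$, so for $d\le3$ most time slices miss them (Lemma \ref{goodtimes}).
\end{itemize}

\item[\textbf{(c)}] Questions left open:
\begin{itemize}
\item[$\bullet$] The dimension count fails for $d\ge4$, and we make no claim there.
\item[$\bullet$] By reflection, the theorem covers the Neumann problem in a box for data with a smooth even extension. We do not treat curved boundaries or the coupling with a fluid.
\end{itemize}
\end{itemize}

Section 2 collects the facts on heat potentials and the entropy estimate. Section 3 derives the damping estimates and constructs the good times. Section 4 proves continuity of the signal and then Theorem \ref{main}. The local theory is in Section 5.

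\section{Heat potentials and the weighted entropy}

The following lemma is proved in the Appendix.

\begin{lemma}\label{local}
Under (H1)--(H2), problem \eqref{sys} has a unique smooth solution on a maximal interval $[0,T)$. It satisfies $n\ge0$, $0\le c\le\|c_0\|_{L^\infty}$ and $\int n(t)=\int n_0$. If $T<\infty$, then $n$ is unbounded.
\end{lemma}

Replacing $c$ by $\chi c$, we assume $\chi=1$. Adding dummy variables, we assume $d=3$. If $c_0\equiv0$, the theorem follows from the maximum principle. Otherwise $c>0$ for $t>0$, and after a shift in time we may assume $c_0>0$. Put
\[
M=\|c_0\|_{L^\infty},\qquad \bar D=\sup D<\infty .
\]

\begin{definition}
An \emph{admissible solution} on a time interval $J$ is a smooth, spatially periodic pair $(n,c)$ on $\R^3\times J$, with $n\ge0$ and $0<c\le M$, which solves the two equations in \eqref{sys} for $\chi=1$ and some smooth diffusivity with values in $[0,\bar D]$.
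\end{definition}

The periods and the diffusivity are not fixed in this definition. The class is therefore invariant under translations and under the scaling
\begin{equation}\label{scaling}
n\mapsto r^2n(rx,r^2t),\qquad c\mapsto c(rx,r^2t),\qquad D\mapsto D(r^{-2}\,\cdot\,).
\end{equation}
Unless stated otherwise, $C$ depends only on $M$, on $\bar D$, and on the number $\ell$ introduced in Section 3.2.

For $z=(x,t)$ we write
\[
Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(z)=B_r(x)\times(t-r^2,t),
\]
and we omit $z$ when $z=0$. The sets $Q_r(z)$ are the balls of the parabolic metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. If $Q=Q_r(z)$, then $aQ$ means $Q_{ar}(z)$.

Let $G$ be the heat kernel of $\R^3$, extended by zero for $t\le0$, and let $*$ be convolution in space and time. Let $Q$ be a cylinder of either type, of radius at most $1$, which lies in $\R^3\times J$ together with its base. For $k\ge0$ set
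\[
\theta=ne^c,\qquad \mu_k=nc\,\one_{\{\theta>k\}},\qquad
h_{k,Q}=G*(\one_Q\mu_k),\qquad w_{k,Q}=c+h_{k,Q}.
\]

\beg1in{lemma}\label{potentials}
Write $h=h_{k,Q}$, $w=w_{k,Q}$ and $b=\iint_Q\mu_k$. On the time interval of $Q$ the following hold.
\begin{itemize}
\item[(i)] $0\le h\le w\le M$, and $|\partial_tw-\Delta w|\le k$ in $Q$.
\item[(ii)] $\sup_t\|h(t)\|_{L^1(\R^3)}\le b$. In space-time norms,
\[
\|h\|_{L^{8/5}}+\|\nabla h\|_{L^{6/5}}\le Cb,\qquad \|\nabla h\|_{L^2}^2\le Mb .
\]
\item[(iii)] If $k'\ge k$ and $Q_\delta^-(z)\subset Q'\subset Q$, then
\[
0\le w(z)-w_{k',Q'}(z)\le C(k')^{3/5}b^{2/5}+C\delta^{-3}b .
\]
If $Q'=Q$, this holds at every point and without the last term.
\item[(iv)] If $Q_\delta^-(z)\subset Q$, then $|\nabla w(z)|\le C\big(\delta^{-1}\osc_{Q_\delta^-(z)}w+k\delta\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $t_0$ is the initial time of $Q$, Duhamel's formula gives $c+G*(\one_{\{t>t_0\}}nc)\le M$. In $Q$ we have $\partial_tw-\Delta w=-nc\one_{\{\theta\le k\}}$, and $nc\le\theta$. This proves (i). The interior gradient estimate for the heat equation then gives (iv).

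On bounded time intervals $G\in L^{8/5}$ and $\nabla G\in L^{6/5}$. Young's inequality and the energy identity for $h$ give (ii).

For (iii), write
\[
w-w_{k',Q'}=G*\big(\one_Q\,nc\,\one_{\{k<\theta\le k'\}}\big)+G*\big(\one_{Q\setminus Q'}\mu_{k'}\big).
\]
Splitting the time integral at distance $\tau$ bounds the first term by $k'\tau+C\tau^{-3/2}b$, and we optimize in $\tau$. For the second term we use $G(x,t)\le C(|x|^2+t)^{-3/2}$.
\end{proof}

Next we define
\[
H(n)=n\log n-n+1,\qquad I=\frac{|\nabla c|^2}{2c},\qquad \mathsf e=1+H(n)+I,\qquad \phi(x)=e^{-\sqrt{1+|x|^2}} .
\]
The term $n^2c$ in the next estimate plays the role of the logistic term in \cite{ZL}.

\begin{lemma}\label{entropy}
Let $(n,c)$ be admissible on $[t_0,t_1)$, with $t_1-t_0\le6$. Then
\[
\sup_{t_0\le t<t_1}\int_{\R^3}\phi\,\mathsf e(t)+\int_{t_0}^{t_1}\!\!\int_{\R^3}\phi\,\big(n^2c+nI+|\nabla c|^4\big)\le C\int_{\R^3}\phi\,\mathsf e(t_0).
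\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Entropy).} Note that $|\nabla\phi|+|\Delta\phi|\le C\phi$. Test the first equation with $\phi\log(n+\eta)$, drop the dissipation, and let $\eta\downarrow0$. Since $0\le\int_1^nD(s)\log s\,\mathrm ds\le\bar DH(n)$, we obtain
\[
\ddt\int\phi H(n)\le\int\phi\,\nabla n\cdot\nabla c+C\int\phi\,\big(H(n)+n|\log n||\nabla c|\big).
\]
With $q=\log c$, the second equation gives
\[
\partial_tI-\Delta I=-c|\nabla^2q|^2-\nabla n\cdot\nabla c-nI .
\]
The terms $\nabla n\cdot\nabla c$ cancel, so
\begin{equation}\label{ent1}
\ddt\int\phi\,\mathsf e+\int\phi\,\big(c|\nabla^2q|^2+nI\big)\le C\int\phi\,\big(\mathsf e+n|\log n||\nabla c|\big).
\end{equation}
Moreover $\int\phi c|\nabla q|^4=-\int c\dv(\phi|\nabla q|^2\nabla q)$. Using Young's inequality and $\Delta c=c(\Delta q+|\nabla q|^2)$, we find
\begin{equation}\label{ent2}
\int\phi\Big(c|\nabla q|^4+\frac{|\Delta c|^2}{c}\Big)\le C\int\phi\,\big(c|\nabla^2q|^2+1\big).
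\end{equation}

\emph{Step 2 (Quadratic damping).} We have
\[
\ddt\int\phi nc+\int\phi n^2c=\int\phi n\Delta c+\int\Big(\int_0^nD\Big)\Delta(\phi c)+\int n\nabla c\cdot\nabla(\phi c).
\]
The right side is at most $C\int\phi n(|\Delta c|+|\nabla c|^2+1)$. By Young's inequality, \eqref{ent2} and $n\le2\mathsf e$,
\begin{equation}\label{ent3}
\ddt\int\phi nc+\frac12\int\phi n^2c\le C\int\phi\,\big(c|\nabla^2q|^2+nI+\mathsf e\big).
\end{equation}
Add a small multiple of \eqref{ent3} to \eqref{ent1}. The last term of \eqref{ent1} is then absorbed, because
\[
n|\log n||\nabla c|=\sqrt{2nI}\,\sqrt{nc}\,|\log n|\le\epsilon\,(nI+n^2c)+C(\epsilon).
\]
We conclude by Gronwall's lemma, \eqref{ent2} and $|\nabla c|^4\le M^3c|\nabla q|^4$.
\end{proof}

\section{Construction of good times}

\subsection{The balance law for large densities}

Put $\gamma=e^{-M}/16$. Fix $L=L(M,\bar D)\ge2$ and a smooth nondecreasing function $\sigma$ such that
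\[
\sigma=0\ \text{ on }[0,1],\qquad \sigma=1\ \text{ on }[L,\infty),\qquad \bar D\,s\sigma'(s)\le\gamma .
\]
This is possible because $\int^\infty\mathrm ds/s=\infty$. Let $\beta(s)=s\int_0^s\sigma(\tau)\tau^{-2}\,\mathrm d\tau$. Then $s\beta'-\beta=\sigma$ and $s\beta''=\sigma'$, and $\beta'$ increases from $0$ to a limit $\beta_\infty\le1$. For $k>0$ define
\begin{gather*}
F_k=ke^{-c}\beta(\theta/k),\qquad \Psi_k=\int_0^nD(s)\beta'(se^c/k)\,\mathrm ds,\qquad P_k=\int_0^nD(s)\sigma'(se^c/k)\,\mathrm ds,\\
a_k=D(n)\,\theta\,\sigma'(\theta/k),\qquad d_k=a_k|\nabla\log\theta|^2,\\
\Sigma_k=e^{-c}\Big[k\sigma(\theta/k)\big(nc-|\nabla c|^2\big)+a_k\nabla\log\theta\cdot(\nabla\log\theta-\nabla c)\Big].
\end{gather*}
For $k=0$ put $F_0=\beta_\infty n$, $\Psi_0=\beta_\infty\int_0^nD$ and $P_0=\Sigma_0=0$. Thus $F_k$ measures the mass above the level $k$, and $\Sigma_k$ will be the rate at which mass descends through that level. Since $0\le a_k\le\gamma k\one_{\{\theta>k\}}$, Young's inequality gives
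\begin{align}
\Sigma_k&\ge e^{-c}\Big[k\mu_{Lk}+\tfrac12d_k-(1+\gamma)k\one_{\{\theta>k\}}|\nabla c|^2\Big],\label{Slow}\\
\Sigma_k&\le k\mu_k+2d_k+k\one_{\{\theta>k\}}|\nabla c|^2.\label{Sup}
\end{align}

A \emph{cut-off function} for a cylinder $Q$ is a smooth $\eta:\overline Q\to[0,1]$ that vanishes near the base and the lateral boundary. We put $\Lambda=\sup(|\partial_t\eta|+|\nabla\eta|+|\Delta\eta|)$, and we take $\supp\eta$ relative to $Q$. The symbol $\iint^t$ denotes integration over the part of $Q$ before time $t$.

\begin{lemma}\label{balance}
Let $\eta$ be a cut-off function for $Q$, and let $k>0$. Then
\begin{equation}\label{convex}
\int\eta F_k(t)+\iint^t\eta\Sigma_k\le C\Lambda\iint_{\supp\eta}\big(F_k+n\one_{\{\theta>k\}}|\nabla c|\big).
\end{equation}
If $\eta$ has compact support in $Q$ and $0\le\kappa\le k$, then
\begin{equation}\label{window}
\Big|\iint\eta\,(\Sigma_k-\Sigma_\kappa)\Big|\le C\Lambda\iint_{\supp\eta\cap\{\theta>\kappa\}}\min\{n,k\}\,(1+|\nabla c|).
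\end{equation}
\end{lemma}

\begin{proof}
For a smooth function $f$, the quantity $F=e^{-c}f(ne^c)$ satisfies $\partial_nF=f'(\theta)$ and
\[
\partial_cF=n\partial_nF-F=e^{-c}(\theta f'(\theta)-f(\theta)).
\]
Hence the terms containing $\Delta c$ cancel in the chain rule, and
\begin{equation}\label{renorm}
\partial_tF+\dv(F\nabla c)=e^{-c}\big(\theta f'(\theta)-f(\theta)\big)\big(|\nabla c|^2-nc\big)+f'(\theta)\dv(D(n)\nabla n).
\end{equation}
Take $f(\theta)=k\beta(\theta/k)$. Then $Df'(\theta)\nabla n=\nabla\Psi_k-P_k\nabla c$. Using also $\nabla n=e^{-c}(\nabla\theta-\theta\nabla c)$, we get
\begin{equation}\label{law}
\partial_tF_k+\dv\big((F_k+P_k)\nabla c\big)-\Delta\Psi_k=-\Sigma_k .
\end{equation}
This holds for $k=0$ as well.

Now $F_k=n\int_0^{\theta/k}\sigma(\tau)\tau^{-2}\,\mathrm d\tau$ is nonincreasing in $k$, and
\[
0\le F_k\le n\one_{\{\theta>k\}},\qquad 0\le\Psi_k\le\bar DF_k,\qquad 0\le P_k\le\bar Dke^{-c}\one_{\{\theta>k\}}\le\bar D\min\{n,k\}\one_{\{\theta>k\}} .
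\]
Testing \eqref{law} with $\eta$ gives \eqref{convex}. Since $\beta'$ is nondecreasing, we also have
\[
0\le F_\kappa-F_k\le\min\{n,k\}\one_{\{\theta>\kappa\}},\qquad 0\le\Psi_\kappa-\Psi_k\le\bar D(F_\kappa-F_k).
\]
Subtracting \eqref{law} at the two levels and testing with $\eta$ gives \eqref{window}.
\end{proof}

\subsection{A priori estimates}

Fix $\ell\in(0,M]$ and put $\epsilon_0=\min\{\gamma,\ell/4,1/64\}$. The next lemma says that the damping in \eqref{logistic} dominates whenever $w$ is close to $\ell$. The signal $c$ itself may have large oscillation.

\begin{lemma}\label{damping}
Let $k\ge1$, $0<\epsilon\le\epsilon_0$ and $\varrho=\sqrt{\epsilon/k}$. Let $\eta$ be a cut-off function for $Q$. Assume that, for every $z\in\supp\eta$,
\[
Q_\varrho^-(z)\subset Q\qquad\text{and}\qquad|w_{Lk,Q}-\ell|\le\epsilon\ \text{ in }Q_\varrho^-(z).
\]
Then, with $b=\iint_Q\mu_k$, we have for all $t$
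\[
\frac{e^{-2M}}2\iint^t\eta\,(k\mu_{Lk}+d_k)\le\iint^t\eta\Sigma_k+C\epsilon kb+Ck(k+\Lambda)b^{8/5}.
\]
\end{lemma}

\begin{proof}
Write $h=h_{Lk,Q}$ and $w=w_{Lk,Q}$. Since $c=w-h$,
\[
|\nabla c|^2\le(1+\gamma)|\nabla h|^2+C|\nabla w|^2 .
\]

\emph{Step 1 (The regular part).} By Lemma \ref{potentials}(iv), $|\nabla w|^2\le C\epsilon k$ on $\supp\eta$. At a point of $\supp\eta$ where $\theta>k$, either $c\ge\ell/2$ and so $\mu_k\ge k/C$, or else $h\ge\ell/4$. Lemma \ref{potentials}(ii) and Chebyshev's inequality therefore give
\begin{equation}\label{regular}
k\iint\eta\one_{\{\theta>k\}}|\nabla w|^2\le C\epsilon k^2\big(k^{-1}b+b^{8/5}\big).
\end{equation}

\emph{Step 2 (The singular part).} The function $\Gamma=e^h-1-h$ satisfies $0\le\Gamma\le Ch^{8/5}$ and
\[
\partial_t\Gamma-\Delta\Gamma=(e^h-1)\mu_{Lk}-e^h|\nabla h|^2\quad\text{in }Q.
\]
Because $h\le M$, we have $e^h-1\le(1-e^{-M})e^h$. Testing with $\eta$ yields
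\[
\iint^t\eta e^h|\nabla h|^2\le(1-e^{-M})\iint^t\eta e^h\mu_{Lk}+C\Lambda b^{8/5}.
\]
On $\supp\eta$, the ratio of $e^{-c}$ to $e^{h-\ell}$ lies in $[e^{-\gamma},e^{\gamma}]$. Also
\[
(1+\gamma)^2e^{2\gamma}(1-e^{-M})\le\big(1+\tfrac12e^{-M}\big)(1-e^{-M})\le1-\tfrac12e^{-M}.
\]
It follows that
\begin{equation}\label{singular}
(1+\gamma)^2\iint^t\eta e^{-c}|\nabla h|^2\le\big(1-\tfrac12e^{-M}\big)\iint^t\eta e^{-c}\mu_{Lk}+C\Lambda b^{8/5}.
\end{equation}
Insert \eqref{regular} and \eqref{singular} into \eqref{Slow}, and use $e^{-c}\ge e^{-M}$.
\end{proof}

For $Q=Q_r(z)$ and $k=r^{-2}$ we define the scale-invariant quantities
\[
X(Q)=\frac1r\iint_Q(k\mu_k+d_k),\qquad w_Q=w_{k,Q}.
\]
The point of the next lemma is that $C_0$ does not depend on $K$.

\begin{lemma}\label{transfer}
There is $C_0=C_0(\ell,M,\bar D)$ with the following property. For every $K\ge L$ there are $\epsilon_1\in(0,\epsilon_0/2]$ and $\epsilon_2>0$ such that, if
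\[
|w_{Q_1}-\ell|\le\epsilon_1\ \text{ in }Q_{7/8}\qquad\text{and}\qquad X(Q_1)\le\epsilon_2,
\]
then
\[
\iint_{Q_{1/2}}(K\mu_K+d_K)\le C_0X(Q_1).
\]
\end{lemma}

\begin{proof}
Put $b=\iint_{Q_1}\mu_1\le X(Q_1)$, $h=h_{1,Q_1}$ and $W=\min\{n,K\}\one_{\{\theta>1\}}$. Take $\epsilon_1=\min\{\epsilon_0/2,1/K\}$. Take $\epsilon_2$ so small that $K^2b^{1/5}\le1$ and, by Lemma \ref{potentials}(iii),
\[
|w_{Lk,Q_1}-\ell|\le2\epsilon_1\ \text{ in }Q_{7/8}\quad\text{for }1\le k\le K .
\]
Fix a cut-off function $\eta\in C_c^\infty(Q_{3/4})$ that equals $1$ on $Q_{1/2}$. Lemma \ref{damping} with $\epsilon=2\epsilon_1$ gives
\begin{equation}\label{tr1}
\frac{e^{-2M}}2\iint_{Q_{1/2}}(k\mu_{Lk}+d_k)\le\iint\eta\Sigma_k+Cb,\qquad1\le k\le K.
\end{equation}

In $Q_{3/4}$ we have $|\nabla c|\le C+|\nabla h|$ by Lemma \ref{potentials}(iv), and $h\ge\ell/4$ wherever $c<\ell/2$. By Lemma \ref{potentials}(ii),
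\begin{align*}
\iint_{Q_{3/4}}W&\le\frac2\ell\,b+CKb^{8/5}\le Cb,\\
\iint_{Q_{3/4}}W|\nabla c|&\le C\iint_{Q_{3/4}}W+K\iint_{Q_{3/4}}|\nabla h|^{6/5}\le Cb,\\
\iint_{Q_{3/4}}\one_{\{\theta>1\}}|\nabla c|^2&\le C\iint_{Q_{3/4}}W+2Mb\le Cb .
\end{align*}
Thus \eqref{window} with $\kappa=1$, followed by \eqref{Sup}, yields
\[
\iint\eta\Sigma_k\le\iint\eta\Sigma_1+Cb\le CX(Q_1).
\]
It remains to use \eqref{tr1} with $k=K/L$ and with $k=K$.
\end{proof}

\subsection{The stopping-time argument}

\begin{lemma}[Good times]\label{goodtimes}
Let $(n_i,c_i)$ be admissible solutions on $(-10,0)$ such that $c_i\to\ell$ in $L^1_{\mathrm{loc}}(\R^3\times(-10,0))$, where $\ell>0$. Let $R>0$. For all large $i$ there are times $t_i\in(-6,-4)$ such that $c_i(t_i)\ge\ell/2$ in $B_R$ and
\[
\lim_{i\to\infty}\int_{B_R}\big(n_i^{3/2}+|\nabla c_i|^2\big)(t_i)=0 .
\]
\end{lemma}

\begin{proof}
We drop the index $i$, and $o(1)$ refers to $i\to\infty$. Cover $B_R$ by finitely many balls $B_{1/4}(x)$. For each of them, translate $(x,-5)$ to the origin. It suffices to find a set of times $E$ such that, with $U=\{(x,t)\in Q_{1/4}:t\notin E\}$,
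\begin{equation}\label{goal}
|E|=o(1),\qquad c\ge\ell/2\ \text{ in }U,\qquad\iint_U\big(n^{3/2}+|\nabla c|^2\big)=o(1).
\end{equation}
Indeed, $t_i$ can then be chosen outside the union of the sets $E$ by Chebyshev's inequality.

\emph{Step 1 (The unit scale).} For a test function $\eta\ge0$, the equation for $c$ gives
\begin{gather*}
\iint\eta nc=\iint(c-\ell)(\partial_t\eta+\Delta\eta),\\
\iint\eta|\nabla c|^2=\frac12\iint(c-\ell)^2(\partial_t\eta+\Delta\eta)-\iint\eta(c-\ell)nc .
\end{gather*}
So $nc$ and $|\nabla c|^2$ tend to zero in $L^1_{\mathrm{loc}}$. The same is true of $\min\{n,1\}$, which is at most $2nc/\ell+\one_{\{c<\ell/2\}}$. Then \eqref{window} with $\kappa=0$ and $k=1$ gives $\iint\eta\Sigma_1=o(1)$. By \eqref{Slow}, $d_1\to0$ in $L^1_{\mathrm{loc}}$.

The function $w_{0,Q_1}$ solves the heat equation in $Q_1$ and tends to $\ell$ in $L^1(Q_1)$, hence uniformly in $Q_{7/8}$. Together with Lemma \ref{potentials}(iii), this shows that
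\begin{equation}\label{root}
X(Q_1)=o(1),\qquad\sup_{Q_{7/8}}|w_{Q_1}-\ell|=o(1).
\end{equation}

\emph{Step 2 (A tree of cylinders).} Let $\lambda\le1/8$. Given $Q=Q_r(z)$, choose a maximal $(\lambda r/4)$-separated set of points $z'\in\frac14Q$ in the parabolic metric. We call the cylinders $Q'=Q_{\lambda r}(z')$ the children of $Q$. They lie in $\frac12Q$, and their overlap is at most an absolute constant $N_0$. The cylinders $\frac14Q'$ cover $\frac14Q$. Fix $\lambda$ so small that
\[
K:=\lambda^{-2}\ge L\qquad\text{and}\qquad N_0C_0\lambda\le\tfrac14 .
\]
Let $\epsilon_1,\epsilon_2$ be given by Lemma \ref{transfer} for this $K$, and let $0<\epsilon_3\le\epsilon_2$.

Generation $0$ consists of $Q_1$. A cylinder $Q$ of generation $j$ is \emph{good} if $X(Q)\le2^{-j}\epsilon_3$, and \emph{bad} otherwise. Generation $j+1$ consists of the children of the good cylinders of generation $j$.

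If $Q'$ is a child of $Q$, then Lemma \ref{potentials}(iii), rescaled and with $\delta=\lambda/8$, gives
\[
|w_{Q'}-w_Q|\le C\big(K^{3/5}X(Q)^{2/5}+K^{3/2}X(Q)\big)\quad\text{in }\tfrac78Q' .
\]
Fix $\epsilon_3$ so small that these errors add up to at most $\epsilon_1/2$ along any chain of good cylinders. By \eqref{root}, for large $i$ every cylinder $Q$ of the tree satisfies
\begin{equation}\label{flat}
|w_Q-\ell|\le\epsilon_1\quad\text{in }\tfrac78Q .
\end{equation}

Lemma \ref{transfer} thus applies, after rescaling, to every good cylinder. Let $S_j$ be the sum of $\iint_Q(K^j\mu_{K^j}+d_{K^j})=\lambda^jX(Q)$ over all cylinders of generation $j$. Then $S_{j+1}\le N_0C_0S_j$, and so
\begin{equation}\label{Sj}
\lambda^jS_j\le4^{-j}X(Q_1).
\end{equation}

\emph{Step 3 (The exceptional times).} Let $E$ be the union of the time intervals of all bad cylinders. Generation $j$ contains at most $2^jS_j/(\epsilon_3\lambda^j)$ bad cylinders, each of duration $2\lambda^{2j}$. By \eqref{Sj},
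\[
|E|\le\frac2{\epsilon_3}\sum_{j\ge0}2^j\lambda^jS_j\le\frac4{\epsilon_3}X(Q_1)=o(1).
\]

Every $z\in U$ belongs to $\frac14Q$ for some good cylinder $Q$ of each generation. For fixed $i$ the function $\theta$ is bounded in $Q_1$, so $w_Q=c$ in all late generations. Hence \eqref{flat} gives $c(z)\ge\ell/2$.

Finally, $\iint_U\mu_{K^j}\le K^{-j}S_j$ for every $j$. Splitting $U$ according to the size of $\theta$, we obtain
\[
\iint_Un^{3/2}\le\frac2\ell\iint_{Q_1}nc+\frac2\ell\sum_{j\ge0}K^{(j+1)/2}K^{-j}S_j\le o(1)+CK^{1/2}X(Q_1)=o(1).
\]
This proves \eqref{goal}.
\end{proof}

\section{Identification of the limit as $t\to T$}

From now on $(n,c)$ is the solution given by Lemma \ref{local}.

\subsection{Continuity of the signal}

In this subsection we assume $T<\infty$ and fix $x_0\in\T^3$. With $r=2^{-i}$, set
\[
n_i(x,t)=r^2n(x_0+rx,T+r^2t),\qquad c_i(x,t)=c(x_0+rx,T+r^2t).
\]
For large $i$ these are admissible solutions on $(-10,0)$. The first lemma is from \cite{SWY1}; we include its short proof.

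\begin{lemma}\label{terminal}
There is $\ell\in[0,M]$ such that
\[
\limsup_{(x,t)\to(x_0,T)}c(x,t)\le\ell\qquad\text{and}\qquad c_i\to\ell\ \text{ in }L^1(B_R\times(-10,0))\ \text{ for all }R>0 .
\]
\end{lemma}

\begin{proof}
For $s<t<T$ we have $c(t)\le e^{(t-s)\Delta}c(s)$. Hence $\Phi(s)=(e^{(T-s)\Delta}c(s))(x_0)$ is nonincreasing, and the $\limsup$ is at most $\Phi(s)$. Let $\ell=\lim_{s\to T}\Phi(s)$.

For each $t<0$ we have $\int G(y,-t)c_i(y,t)\,\mathrm dy=\Phi(T+4^{-i}t)\to\ell$, while $(c_i-\ell)_+\to0$ pointwise. Therefore $\int G(y,-t)|c_i(y,t)-\ell|\,\mathrm dy\to0$. Dominated convergence in $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{uniform}
If $\ell>0$, there is $A<\infty$ such that for all large $i$
\[
\sup_{-4\le t<0}\int_{B_2}n_i(t)+\iint_{Q_2^-}\big(n_i^2c_i+n_iI_i+|\nabla c_i|^4\big)\le A .
\]
\end{lemma}

\begin{proof}
Let
\[
\mathcal E_i=\sup_{-4\le t<0}\int\phi\,\mathsf e_i(t)+\int_{-4}^0\!\int\phi\,\big(n_i^2c_i+n_iI_i+|\nabla c_i|^4\big).
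\]
By Lemma \ref{entropy}, each $\mathcal E_i$ is finite, and $\mathcal E_i\le C\int\phi\,\mathsf e_i(t)$ for every $t\in(-6,-4)$. Given $R$, take $t_i$ from Lemma \ref{goodtimes}. Since $H(n)\le1+n^{3/2}$, we have $\int_{B_R}\phi\,\mathsf e_i(t_i)\le C$ for large $i$.

By convexity $H(n/4)\le H(n)+1$, so $\mathsf e_i(x,t)\le2\mathsf e_{i-1}(x/2,t/4)$. Also $\phi(2y)\le e^{1-|y|}\phi(y)$. Hence
\[
\int_{|x|>R}\phi\,\mathsf e_i(t_i)\le Ce^{-R/2}\mathcal E_{i-1},
\]
with $C$ independent of $R$. Fixing $R$ large, we get $\mathcal E_i\le C+\frac12\mathcal E_{i-1}$ for all large $i$. Thus $\mathcal E_i$ is bounded.
\end{proof}

\begin{lemma}\label{continuity}
We have $c(x,t)\to\ell$ as $(x,t)\to(x_0,T)$. Consequently $c$ is uniformly continuous on $\T^3\times[0,T)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $x_0$ is arbitrary and $\T^3$ is compact. By Lemma \ref{terminal} we may assume $\ell>0$. We show that for every sufficiently small $\epsilon\in(0,\epsilon_0]$ there is $i$ with
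\begin{equation}\label{target}
|c_i-\ell|\le\epsilon\quad\text{in }Q^-_{1/2}.
\end{equation}
We choose first $\epsilon$, then a large number $k_0$, and then $i$. We drop the index $i$, and constants may depend on $A$.

\emph{Step 1 (The iteration).} For $j\ge0$ put
\[
k_j=L^jk_0,\qquad r_j=\frac12+\frac1{2(j+1)},\qquad\delta_j=\frac{r_j-r_{j+1}}3\ge\frac1{12(j+1)^2}.
\]
Let $V_j\supset V_j'\supset V_j''$ be the cylinders $Q^-_r$ of radii $r_j$, $r_j-\delta_j$ and $r_j-2\delta_j$. Set
\[
b_j=\iint_{V_j}\mu_{k_j},\qquad y_j=\sup_{-r_j^2<t<0}\int_{B_{r_j}}F_{k_j}(t).
\]
We prove by induction that
\begin{equation}\label{ind}
b_j\le k_j^{-7/4},\qquad y_jb_j^{1/3}\le k_j^{-1}.
\end{equation}

By Step 1 of Lemma \ref{goodtimes}, $nc\to0$ in $L^1_{\mathrm{loc}}$ for $t<0$ as $i\to\infty$. By Lemma \ref{uniform}, $nc$ is bounded in $L^2(Q_2^-)$. Hence $\iint_{V_0}nc\to0$. Since $y_0\le A$, \eqref{ind} holds for $j=0$ when $i$ is large. The argument that gave \eqref{root} also shows that $|w_{k_0,V_0}-\ell|\le\epsilon/2$ in $V_0'$ for large $i$.

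Assume now that \eqref{ind} holds up to the index $j$. Applying Lemma \ref{potentials}(iii) repeatedly, we find in $V_j'$
\begin{equation}\label{wj}
|w_{k_{j+1},V_j}-\ell|\le\frac\epsilon2+C\sum_{l\ge0}\big(k_l^{-1/10}+(l+1)^6k_l^{-7/4}\big)\le\epsilon,
\end{equation}
provided $k_0$ is large.

\emph{Step 2 (The sheltered mass).} Let $E_j$ be the set of times $t$ for which $c(x,t)<\ell/2$ at some $(x,t)\in V_j''$. If $b_j=0$, then $E_j$ is empty by \eqref{wj}. Otherwise define $s$ by $|B_s|=16b_j/\ell$. Then $s\le\delta_j$ when $k_0$ is large.

Take such a point $(x,t)$. Since $\|h_{k_{j+1},V_j}(t)\|_{L^1}\le b_j$, there is $x'\in B_s(x)$ with $h_{k_{j+1},V_j}(x',t)<\ell/8$. By \eqref{wj}, $c(x',t)\ge5\ell/8$. Morrey's inequality now gives
\[
\ell/8\le Cs^{1/4}\|\nabla c(t)\|_{L^4(B_2)} .
\]
Therefore $|E_j|\le Cs\le Cb_j^{1/3}$. For $t\notin E_j$ we have $F_{k_j}\le2\mu_{k_j}/\ell$ in $V_j''$. Hence
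\begin{equation}\label{sheltered}
\iint_{V_j''}F_{k_j}\le Cb_j+Cy_jb_j^{1/3}\le Ck_j^{-1}.
\end{equation}

\emph{Step 3 (Closing the induction).} By the Cauchy--Schwarz inequality,
\begin{equation}\label{flux}
\iint_{V_j}n\one_{\{\theta>k_j\}}|\nabla c|\le b_j^{1/2}\Big(2\iint_{V_j}nI\Big)^{1/2}\le Ck_j^{-7/8}.
\end{equation}
Take a cut-off function $\eta$ for $V_j$ which is supported in $V_j''$, equals $1$ on $V_{j+1}$, and has $\Lambda\le C(j+1)^4$. For large $k_0$ we have $\Lambda\le k_j$ and $\sqrt{\epsilon/k_j}\le\delta_j$. So \eqref{wj} allows us to apply Lemma \ref{damping} with $k=k_j$ and $Q=V_j$. Combine it with \eqref{convex}, \eqref{sheltered}, \eqref{flux} and $F_{k_{j+1}}\le F_{k_j}$. This gives
\[
y_{j+1}+k_jb_{j+1}\le C(j+1)^4k_j^{-7/8}+C\epsilon k_j^{-3/4}+Ck_j^{-4/5}.
\]
If $\epsilon$ is small and then $k_0$ is large, the right side is at most $L^{-7/4}k_j^{-3/4}$ for every $j$. Then $b_{j+1}\le k_{j+1}^{-7/4}$ and $y_{j+1}\le k_{j+1}^{-3/4}$, which implies \eqref{ind} for $j+1$.

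Thus \eqref{wj} holds for all $j$. Fix $(x,t)\in Q_{1/2}^-$. Since $\theta$ is bounded up to time $t$, we have $w_{k_{j+1},V_j}(x,t)=c(x,t)$ for large $j$. This proves \eqref{target}.
\end{proof}

\subsection{Global classical solutions}

In this subsection $T\le\infty$, and spatial integrals are over $\T^3$. We write $q=\log c$ and $Z=|\nabla q|^2$.

\begin{lemma}\label{Lp}
There are $\delta,\nu>0$, depending only on $M$ and $\bar D$, such that
\begin{equation}\label{L4}
\ddt\int\big(e^{-c}\theta^4+\nu cZ^4\big)+\int n^5c\le C\int_{\{c>\delta\}}|\nabla c|^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{renorm} with $f(\theta)=\theta^4$. The diffusion term equals
\[
-12\int De^{-c}\theta^2\nabla\theta\cdot(\nabla\theta-\theta\nabla c)\le3\bar D\int e^{-c}\theta^4|\nabla c|^2 .
\]
Since $|\nabla c|^2=c^2Z$, Young's inequality gives
\begin{equation}\label{L4a}
\ddt\int e^{-c}\theta^4+2\int n^5c\le C\int c^6Z^5 .
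\end{equation}

From $\partial_tq=\Delta q+Z-n$ we obtain
\[
(\partial_t-\Delta)(cZ^4)\le-8cZ^3|\nabla^2q|^2-8cZ^3\nabla q\cdot\nabla n .
\]
After an integration by parts,
\[
\ddt\int cZ^4+8\int cZ^3|\nabla^2q|^2\le C\int nc\,\big(Z^4+Z^3|\nabla^2q|\big).
\]
Also $\int cZ^5=-\int c\dv(Z^4\nabla q)\le C\int cZ^4|\nabla^2q|$, so that $\int cZ^5\le C\int cZ^3|\nabla^2q|^2$. By Young's inequality,
\begin{equation}\label{L4b}
\ddt\int cZ^4+\frac1C\int cZ^5\le C\int n^5c .
\end{equation}
Add $\nu$ times \eqref{L4b} to \eqref{L4a}, with $\nu$ small. Then choose $\delta$ small and use
\[
c^6Z^5\le\delta^5cZ^5+\delta^{-4}\one_{\{c>\delta\}}|\nabla c|^{10}. \qedhere
\]
\end{proof}

\begin{lemma}\label{Linfty}
Assume that $\sup_{t<T}\big(\|n(t)\|_{L^2}+\|\nabla c(t)\|_{L^\infty}\big)$ and $\int_0^T\|\nabla c\|_{L^\infty}^2$ are finite. Then $n$ is bounded on $\T^3\times[0,T)$.
\end{lemma}

\begin{proof}
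By (H1), $D$ has a limit at infinity. If this limit is positive, then $n$ solves a uniformly parabolic equation in divergence form with bounded coefficients. The local boundedness estimate \cite[Chapter III, \S8]{LSU} then bounds $n$ in terms of $\sup_t\|n\|_{L^2}$.

If the limit is zero, choose $n_*\ge1$ such that $D\le1/2$ and $D'\le0$ on $[n_*,\infty)$. Put
\[
g(n)=\int_{n_*}^{\max\{n,n_*\}}\frac{1-D(s)}s\,\mathrm ds,\qquad\zeta=g(n)+c .
\]
Wherever $\zeta>M$ we have $n>n_*$. There the terms containing $\Delta c$ cancel, and
\[
\partial_t\zeta-D\Delta\zeta=\Big(\frac{D'}n+\frac{D(1-D)}{n^2}\Big)|\nabla n|^2-g'\nabla n\cdot\nabla c-nc .
\]
The coefficient of $|\nabla n|^2$ is at most $(g')^2$. At a spatial maximum of $\zeta$ above $M$ we have $g'\nabla n=-\nabla c$, so $\partial_t\zeta\le2|\nabla c|^2$. Therefore
\[
\zeta\le\max\{M,\max\zeta(0)\}+2\int_0^T\|\nabla c\|_{L^\infty}^2 .
\]
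Since $g(n)\ge\frac12\log(n/n_*)$, the density is bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Constants may now depend on the solution. By the smoothing estimates for the heat semigroup,
\begin{equation}\label{smoothing}
\sup_{t<T}\|n(t)\|_{L^4}<\infty\quad\Longrightarrow\quad\sup_{t<T}\|\nabla c(t)\|_{C^{1/8}}<\infty .
\end{equation}

\emph{Step 1 (Global existence).} Suppose $T<\infty$, and let $\epsilon>0$. By Lemma \ref{continuity}, a spatial mollification $\tilde c$ of $c$ at some fixed scale satisfies $|c-\tilde c|\le\epsilon$ on $\T^3\times[0,T)$. Apply the Gagliardo--Nirenberg inequality $\|\nabla f\|_{L^{10}}^2\le C\|f\|_{L^\infty}\|\nabla^2f\|_{L^5}$ to $f=c-\tilde c$, and then maximal $L^5$-regularity for the heat equation. For $t<T$ this gives
\[
\int_0^t\!\int|\nabla c|^{10}\le C\epsilon^5\int_0^t\!\int|\nabla^2c|^5+C(\epsilon)\le C\epsilon^5\int_0^t\!\int n^5c+C(\epsilon).
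\]
For small $\epsilon$, \eqref{L4} shows that $\|n(t)\|_{L^4}$ is bounded. By \eqref{smoothing} and Lemma \ref{Linfty}, $n$ is bounded. This contradicts Lemma \ref{local}, so $T=\infty$.

\emph{Step 2 (Exhaustion of the signal).} The spatial mean of $c(t)$ decreases to some $\ell\ge0$. Since $c(t)\le e^{(t-s)\Delta}c(s)$, we have $\limsup_{t\to\infty}\|c(t)\|_{L^\infty}\le\ell$. Hence $c(t)\to\ell$ in $L^1$.

Suppose $\ell>0$. Apply Lemma \ref{goodtimes} to the translates $(n,c)(\cdot,\cdot+i)$, with $B_R$ containing a period cell. Then $\int n^{3/2}\to0$ along a sequence of times, which contradicts the conservation of mass. Thus $\|c(t)\|_{L^\infty}\to0$.

\emph{Step 3 (Uniform bounds).} The right side of \eqref{L4} now vanishes for large $t$. So $\|n(t)\|_{L^4}$ is bounded on $[0,\infty)$. Let $\bar c$ be the spatial mean of $c$. By Poincar\'e's inequality,
\[
\bar c\int n_0=\int nc+\int n(\bar c-c)\le C\Big(\int nc^2\Big)^{1/2}+C\|\nabla c\|_{L^2}.
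\]
It follows that
\[
\ddt\int c^2=-2\int\big(|\nabla c|^2+nc^2\big)\le-\frac1C\int c^2 .
\]
Interpolating between this exponential decay and \eqref{smoothing} gives (2). Lemma \ref{Linfty} then gives (1).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{local}]
We take $\chi=1$. The signs, the bound for $c$ and the conservation of mass follow directly from the equations.

\emph{Case 1: $D>0$.} The diffusion matrix is triangular with positive diagonal entries, so local existence and uniqueness follow from \cite{Amann}. Suppose $T<\infty$ and $n$ is bounded. Then $\nabla c$ is H\"older continuous, and the first equation is uniformly parabolic. Hence $n$ is H\"older continuous up to $T$ \cite[Chapter III, \S10]{LSU}. Schauder estimates then bound all derivatives, and the solution extends past $T$.

\emph{Case 2: $D\equiv0$.} Let $s>0$ be a non-integer, and put $N_s(t)=\sup_{\tau\le t}\|n(\tau)\|_{C^s}$. On a bounded time interval, the standard heat, transport and commutator estimates \cite[Chapters 2--3]{BCD} give
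\begin{align}
\sup_{\tau\le t}\|c\|_{C^{s+2}}&\le C\|c_0\|_{C^{s+2}}+C\sup_{\tau\le t}\|nc\|_{C^s},\label{A1}\\
N_s(t)&\le C\|n_0\|_{C^s}+C\int_0^t\big(\|\nabla^2c\|_{L^\infty}\|n\|_{C^s}+\|n\|_{L^\infty}\|\nabla^2c\|_{C^s}\big).\label{A2}
\end{align}
By the product estimate and interpolation, \eqref{A1} implies
\begin{equation}\label{A3}
\sup_{\tau\le t}\|c\|_{C^{s+2}}\le C(1+N_s(t)),
\end{equation}
where $C$ depends on $s$, on the data and on $\sup n$.

Given $n\ge0$, solve the equation for $c$, and then solve the continuity equation with velocity $\nabla c$. For short times this map preserves the nonnegative part of a ball in $L^\infty_tC^{3/2}_x$, and it is a contraction in $L^\infty_tC^{1/2}_x$. This gives local existence and uniqueness. By \eqref{A2} and \eqref{A3}, all H\"older norms stay finite as long as $\|\nabla^2c\|_{L^\infty}$ is bounded.

Suppose $T<\infty$ and $n$ is bounded. We use the logarithmic argument of \cite{BKM}. Duhamel's formula and the bound
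\[
\|\nabla^2e^{\tau\Delta}f\|_{L^\infty}\le C\min\big\{\tau^{-1}\|f\|_{L^\infty},\ \tau^{-3/4}\|f\|_{C^{1/2}}\big\}
\]
give $\|\nabla^2c(t)\|_{L^\infty}\le C\log(e+N_{1/2}(t))$. Hence
\[
N_{1/2}(t)\le C+C\int_0^t(1+N_{1/2})\log(e+N_{1/2}).
\]
So $N_{1/2}$ and $\|\nabla^2c\|_{L^\infty}$ are bounded on $[0,T)$, and the solution extends past $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amann} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133, Teubner, 1993, 9--126.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

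\bibitem{DLM} R. Duan, A. Lorz and P. Markowich, Global solutions to the coupled chemotaxis-fluid equations, \emph{Comm. Partial Differential Equations} 35 (2010), 1635--1673.

\bibitem{JK} I.-J. Jeong and K. Kang, Well-posedness and singularity formation for inviscid Keller--Segel--fluid system of consumption type, \emph{Comm. Math. Phys.} 390 (2022), 1175--1217.

\bibitem{Jin} C. Jin, Global bounded solution in three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion, arXiv preprint, 2021.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{SWY1} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.

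\bibitem{SWY2} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, \emph{J. Math. Anal. Appl.} 381 (2011), 521--529.

\bibitem{TW} Y. Tao and M. Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant, \emph{J. Differential Equations} 252 (2012), 2520--2543.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995), 1108--1141.

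\bibitem{WMZ} L. Wang, C. Mu and S. Zhou, Boundedness in a parabolic-parabolic chemotaxis system with nonlinear diffusion, \emph{Z. Angew. Math. Phys.} 65 (2014), 1137--1152.

\bibitem{W12} M. Winkler, Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops, \emph{Comm. Partial Differential Equations} 37 (2012), 319--351.

\bibitem{W15} M. Winkler, Boundedness and large time behavior in a three-dimensional chemotaxis-Stokes system with nonlinear diffusion and general sensitivity, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3789--3828.

\bibitem{W18} M. Winkler, Global existence and stabilization in a degenerate chemotaxis-Stokes system with mildly strong diffusion enhancement, \emph{J. Differential Equations} 264 (2018), 6109--6151.

\bibitem{W22} M. Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems for near-critical sensitivity exponents, \emph{Discrete Contin. Dyn. Syst. Ser. B} 27 (2022), 6565--6587.

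\bibitem{W26} M. Winkler, A dimension-independent critical exponent in a nutrient taxis system, arXiv:2601.05338.

\bibitem{ZL} L. Zhang and B. Liu, Random perturbations for the chemotaxis-fluid model with fractional dissipation: Global pathwise weak solutions, arXiv preprint, January 2023.

\end{thebibliography}

\end{document}
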